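\documentclass[reqno, oneside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\comp{comp}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\SPA{SPA}
\DeclareMathOperator\supp{supp}

\newcommand\bbK{\mathbb{K}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\fP{\mathfrak{P}}
\newcommand\ep{\varepsilon}
\newcommand\kp{\kappa}
\newcommand\lm{\lambda}
\newcommand\sg{\sigma}
\newcommand\sm{\setminus}
\newcommand\tPi{\tilde{\Pi}}
\newcommand\bS{\breve{S}}
\newcommand\bT{\bar{T}}
\newcommand\BCtwo{\mathrm{BC}_2}
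\newcommand\Xn{\mathrm{X}_n}
\newcommand\An{\mathrm{A}_n}
\newcommand\simgr{\simeq_{\mathrm{gr}}}
\newcommand\set[1]{\{#1\}}

\begin{document}
\title[Kantor pairs and dominant coweights]{Dominant coweights and short Peirce gradings of Kantor pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allison and Faulkner used marked Dynkin diagrams to classify the finite dimensional simple Kantor pairs with a short Peirce grading over an algebraically closed field of characteristic $0$, and to compute their Weyl images. We give a short proof of these results. The two sets of marked nodes are the dominant representatives of two coweights, and each can be found without reference to the other. The explicit rules on the diagram then follow from one elementary lemma about the longest element of a subdiagram.
\end{abstract}

\maketitle

Throughout, $\bbK$ is an algebraically closed field of characteristic $0$. In a Lie algebra $L=L_{-2}\oplus\dots\oplus L_2$ graded by $\bbZ$, the spaces $L_{-1}$ and $L_1$ form a \emph{Kantor pair} under the products $[[x,y],z]$. Kantor \cite{K} classified the finite dimensional simple ones, working in the language of triple systems.

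A \emph{short Peirce grading}, or \emph{SP-grading}, of a Kantor pair is a $\bbZ$-grading concentrated in degrees $0$ and $1$. Allison, Faulkner and Smirnov \cite{AFS} introduced these gradings and showed that they correspond to gradings of the Lie algebra by the root system $\Delta$ of type $\BCtwo$. The Weyl group of $\Delta$ therefore produces eight \emph{Weyl images} from each SP-graded pair.

The main result of Allison and Faulkner in \cite{AF2} has two parts. First, the finite dimensional simple SP-graded Kantor pairs are classified by pairs $(S,T)$ of subsets of a Dynkin diagram $\Pi$ that pass a test on the extended diagram \cite[Prop.~7.1.5 and Thm.~7.2.4]{AF2}. Second, all Weyl images can be read from $(S,T)$ by explicit rules \cite[Thms.~8.3.1 and 8.3.2]{AF2}. In this article we prove both parts in full. The first is Proposition \ref{prop:test} with Theorem \ref{thm:class}, and the second is Theorem \ref{thm:table} with Theorem \ref{thm:rules}.

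Two observations shorten the argument. The first is that a $\BCtwo$-grading is given by two coweights, and that $S$ and $T$ are their dominant representatives \emph{taken separately} (Proposition \ref{prop:normal}). The Weyl group of $\Delta$ acts on the two coweights by linear substitutions, and only four linear combinations arise up to sign. The whole table of Weyl images follows at once, with no calculation for the individual rows.

The second is that the longest elements that appear in the rules for Weyl images also decide which pairs $(S,T)$ occur. It is enough to examine a single root, the image of the highest root under the longest element for $\Pi\sm T$. This replaces three ingredients of \cite[\S 7.1]{AF2}: the arguments that use generation of the Lie algebra by its odd part, an induction on heights, and the construction of roots from paths in the extended diagram.

Sections \ref{sec:roots} and \ref{sec:pairs} contain the groundwork on root systems and on Kantor pairs. We prove the classification in Section \ref{sec:class} and compute Weyl images in Section \ref{sec:Weyl}. We assume only textbook Lie theory and the correspondence from \cite{AFS}, both of which \cite{AF2} also assumes. No result of \cite{AF2} is used, and the ideas that come from there or from elsewhere are credited in Remarks \ref{rem:lemma}, \ref{rem:faces} and \ref{rem:class}. We do not revisit the applications to close-to-Jordan pairs given in \cite{AF2}.

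\section{Root systems and dominant coweights}\label{sec:roots}

\emph{For the whole article we fix an irreducible reduced root system $\Sigma$ of type $\Xn$, with base $\Pi$, root lattice $Q$, Weyl group $W$ and invariant inner product $(\ ,\ )$.} The standard facts recalled in this section can be found in \cite[VI, \S1 and Plates I--IX]{B} and \cite[\S\S10--13, 21.1]{H}.

\subsection{Notation}\label{subsec:notation}
Write $\mu\le\nu$ if $\nu-\mu$ is a non-negative combination of simple roots. Let $\mu^+$ be the highest root and put $\mu^-=-\mu^+$. Every root $\mu$ satisfies $\mu^-\le\mu\le\mu^+$, and if $\mu$ is a positive root other than $\mu^+$, then $\mu+\kp$ is a root for some $\kp\in\Pi$.

Distinct nodes of the extended diagram $\tPi=\Pi\cup\set{\mu^-}$ have inner product $\le0$, and they are adjacent when the product is negative. For $\lm\in Y\subseteq\tPi$, we write $\comp(Y,\lm)$ for the connected component of $\lm$ in $Y$.

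A \emph{coweight} is an element $f$ of $\Hom(Q,\bbZ)$. It is \emph{dominant} if $f\ge0$ on $\Pi$. We denote composition of maps by juxtaposition. Each orbit $fW$ contains exactly one dominant coweight, which we call $\dom(f)$.

For $Y\subseteq\Pi$, let $\chi_Y$ be the coweight equal to $1$ on $Y$ and to $0$ on $\Pi\sm Y$, and let
\[m(Y)=\chi_Y(\mu^+).\]
Then $m(Y)$ is the maximum of $\chi_Y$ on $\Sigma$, and $m(Y)\ge|Y|$. The only fact we need from the list of highest roots is this:
\begin{equation}\label{eq:end}
\text{if $m(\set\lm)=1$ and $\Pi\sm\set\lm$ is disconnected, then $\Xn=\An$ with $n\ge3$.}
\end{equation}

\subsection{The longest element of a subdiagram}
For $X\subseteq\Pi$, let $w_X$ be the longest element of the subgroup of $W$ generated by the reflections in the roots of $X$ (so $w_\emptyset=1$). Then $w_X^2=1$, and
\[w_X\kp=-\sg_X\kp\quad\text{for }\kp\in X,\]
where $\sg_X$ is an automorphism of the diagram $X$ with $\sg_X^2=1$. It flips the components of types $\mathrm{A}_r$, $\mathrm{D}_{2r+1}$ and $\mathrm{E}_6$ and is the identity on the others. Since $w_X$ changes a root only by a combination of elements of $X$, we have $\chi_Yw_X=\chi_Y$ whenever $Y\cap X=\emptyset$. Also, since $\sg_\Pi=-w_\Pi$ permutes $\Pi$,
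\begin{equation}\label{eq:minus}
\dom(-f)=\dom(f)\,\sg_\Pi .
\end{equation}

\begin{lemma}\label{lem:long}
Let $X\subseteq\Pi$ and $w=w_X$.
\begin{itemize}
\item[(i)] If $\lm\in\tPi\sm X$ and $C=\comp(X\cup\set\lm,\lm)$, then
$w\lm=\lm+\sum_{\kp\in C\sm\set\lm}n_\kp\kp$ with every $n_\kp>0$.
\item[(ii)] If $\mu\in\Sigma$ and $\chi_{\Pi\sm X}(\mu)=m(\Pi\sm X)$, then $w\mu^+\le\mu$.
\item[(iii)] If $\lm\in\Pi\sm X$ and $w\lm\ne\mu^+$, then $w\lm+\kp\in\Sigma$ for some $\kp\in\Pi\sm X$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): The reflections in the roots of $X\sm C$ fix $C$ pointwise, so $w\lm$ has the stated form with integers $n_\kp$. These are non-negative: if $\lm\in\Pi$, the root $w\lm$ has coefficient $1$ at $\lm$ and so is positive, and if $\lm=\mu^-$, then $w\lm\ge\mu^-$. Suppose that one of them is $0$. As $C$ is connected, some $\kp$ with $n_\kp=0$ is adjacent to $\lm$ or to a node with positive coefficient. Then $(w\lm,\kp)<0$. This contradicts $(w\lm,\kp)=-(\lm,\sg_X\kp)\ge0$.

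(ii): We have $\mu^+-w\mu\ge0$, and $\chi_{\Pi\sm X}$ vanishes on this difference. So it is a non-negative combination of elements of $X$. Applying $w$ gives $w\mu^+-\mu\le0$.

(iii): The root $w\lm$ is positive by (i), so $w\lm+\kp\in\Sigma$ for some $\kp\in\Pi$. If $\kp$ were in $X$, then $w(w\lm+\kp)=\lm-\sg_X\kp$ would be a root. But a difference of simple roots is never a root.
\end{proof}

\begin{remark}\label{rem:lemma}
The case $\lm\in\Pi$ of (i) is \cite[Lemma 8.4.2]{AF2}, where it is proved in much the same way. It matters here that $\lm=\mu^-$ is allowed. Part (iii) is the first step in the proof of \cite[Lemma 8.4.1]{AF2}. That proof goes on to follow a chain of roots up to $\mu^+$, which we shall not need to do. Part (ii) is known for weight polytopes in general \cite[Thm.~4.3]{LCL}.
\end{remark}

\section{SP-graded Kantor pairs}\label{sec:pairs}

This section recalls material from \cite{AFS}.

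\subsection{Definitions}
Let $P=(P^-,P^+)$ be a pair of vector spaces with trilinear products $P^\ep\times P^{-\ep}\times P^\ep\to P^\ep$ for $\ep=\pm$. Put $D(x,y)z=\set{x,y,z}$ and $K(x,z)y=\set{x,y,z}-\set{z,y,x}$. Then $P$ is a \emph{Kantor pair} if
\begin{gather*}
[D(x,y),D(z,v)]=D(D(x,y)z,v)-D(z,D(y,x)v),\\
K(x,z)D(y,t)+D(t,y)K(x,z)=K(K(x,z)y,t)
\end{gather*}
for $x,z,t\in P^\ep$ and $y,v\in P^{-\ep}$. An \emph{SP-grading} is a decomposition $P^\ep=P_0^\ep\oplus P_1^\ep$ with $\set{P_i^\ep,P_j^{-\ep},P_k^\ep}\subseteq P^\ep_{i-j+k}$, where $P_l^\ep=0$ for $l\ne0,1$. Simplicity of pairs and algebras always refers to all ideals, graded or not. The symbol $\simgr$ denotes graded isomorphism.

\subsection{$\BCtwo$-graded Lie algebras}
In coordinates relative to a base, with the short basic root first, the root system of type $\BCtwo$ is $\Delta=\Delta^+\cup(-\Delta^+)\subseteq\bbZ^2$, where
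\begin{equation}\label{eq:Delta}
\Delta^+\cup\set0=\set{0,1,2}^2\sm\set{(0,2),(1,2)}.
\end{equation}
A Lie algebra $L$ is \emph{$\BCtwo$-graded} if it is $\bbZ^2$-graded with support in $\Delta\cup\set0$. In that case the spaces $P_i^\ep=L_{(\ep1,\ep i)}$, $i=0,1$, with the products $[[x,y],z]$, form an SP-graded Kantor pair, which is said to be \emph{enveloped} by $L$.

The following correspondence is established in \cite[\S\S3.3--3.5 and 4.3--4.4]{AFS}, building on \cite{AF1} and \cite{GLN}.

\begin{proposition}[Allison, Faulkner and Smirnov]\label{prop:AFS}
Passing to the enveloped pair gives a bijection from the graded isomorphism classes of simple $\BCtwo$-graded Lie algebras whose enveloped pair is nonzero onto the graded isomorphism classes of simple SP-graded Kantor pairs. Finite dimensional algebras correspond to finite dimensional pairs.
\end{proposition}

The \emph{type} of a finite dimensional simple pair is the type of the corresponding simple Lie algebra.

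\subsection{Weyl images}
The Weyl group of $\Delta$ is $W_\Delta=\set{\pm1,\pm s_1,\pm s_2,\pm s_2s_1}$, where
\[s_1(i,j)=(2j-i,j)\quad\text{and}\quad s_2(i,j)=(i,i-j).\]
Each $u\in W_\Delta$ preserves $\Delta$ and the parity of the first coordinate. If $L$ is $\BCtwo$-graded, let ${}^uL$ be the same Lie algebra with $L_\alpha$ placed in degree $u\alpha$. If $L$ envelops $P$, the \emph{Weyl image} ${}^uP$ is the pair enveloped by ${}^uL$. It does not depend on the choice of $L$ \cite[Lemma 5.1.2]{AFS}. The images under $s_1$ and $s_2$ are called the \emph{reflection} and the \emph{shift} of $P$.

\section{Classification of simple SP-graded Kantor pairs}\label{sec:class}

\subsection{Admissible pairs}
We call a pair $(f,g)$ of coweights \emph{admissible} if $(f(\mu),g(\mu))\in\Delta\cup\set0$ for all $\mu\in\Sigma$ and $f$ takes an odd value. As in \cite{AF2}, $\SPA(\Pi)$ denotes the set of pairs $(S,T)$ of subsets of $\Pi$ for which $(\chi_S,\chi_T)$ is admissible.

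\begin{proposition}\label{prop:normal}
If $(f,g)$ is admissible, there are $(S,T)\in\SPA(\Pi)$ and $w\in W$ such that
\[fw=\dom(f)=\chi_S\quad\text{and}\quad gw=\dom(g)=\chi_T.\]
\end{proposition}

\begin{proof}
Composing with an element of $W$, we may assume that $f+g$ is dominant. No element of $\Delta$ has coordinates of opposite signs, so $f$ and $g$ are both dominant. Now $f$ is odd on some simple root, and $\sum_{\kp\in\Pi}f(\kp)\le f(\mu^+)\le2$. Hence $f\le1$ on $\Pi$. By \eqref{eq:Delta}, $g\le1$ on $\Pi$ as well.
\end{proof}

We call $(S,T)$ the \emph{marking} of $(f,g)$. Note that $S$ depends only on $f$, and $T$ only on $g$.

By \eqref{eq:Delta}, a pair $(S,T)$ lies in $\SPA(\Pi)$ exactly when $m(S)\in\set{1,2}$, $m(T)\le2$ and
\begin{equation}\label{eq:top}
\chi_T(\mu)=2\implies\chi_S(\mu)=2\qquad\text{for }\mu\in\Sigma.
\end{equation}
The last condition can be read from the extended diagram.

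\begin{proposition}\label{prop:test}
Let $S,T\subseteq\Pi$. Then $(S,T)\in\SPA(\Pi)$ if and only if $m(S)\in\set{1,2}$ and one of the following holds:
\begin{itemize}
\item[(a)] $m(T)\le1$;
\item[(b)] $m(T)=m(S)=2$ and $\comp(\tPi\sm T,\mu^-)\cap S=\emptyset$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $m(S)\in\set{1,2}$, and also that $m(T)=2$, since \eqref{eq:top} is vacuous when $m(T)\le1$. Let $w=w_{\Pi\sm T}$ and $C=\comp(\tPi\sm T,\mu^-)$. By Lemma \ref{lem:long}(ii), $w\mu^+$ is the least root on which $\chi_T$ equals $2$. So \eqref{eq:top} is equivalent to $\chi_S(w\mu^+)=2$. By Lemma \ref{lem:long}(i) with $\lm=\mu^-$,
\[\textstyle\chi_S(w\mu^+)=m(S)-\sum_{\kp\in C\cap S}n_\kp\]
with every $n_\kp>0$. This equals $2$ if and only if $m(S)=2$ and $C\cap S=\emptyset$.
\end{proof}

\begin{remark}\label{rem:faces}
When $m(S)=m(T)=2$, condition \eqref{eq:top} says that one face of the convex hull of $\Sigma$ is contained in another. These faces are described in terms of connected subdiagrams of $\tPi$ by Vinberg \cite{V} and by Cellini and Marietti \cite[\S3]{CM}, and Proposition \ref{prop:test} could also be deduced from their work.
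\end{remark}

\subsection{Classification}
\emph{From now on, $\cG$ is a finite dimensional simple Lie algebra over $\bbK$ with Cartan subalgebra $\cH$, root system $\Sigma$ and root spaces $\cG_\mu$.} We use the following facts.
\begin{itemize}
\item[(L1)] Every derivation of $\cG$ is inner, and commuting ad-diagonalizable elements of $\cG$ lie in a common Cartan subalgebra \cite[\S\S5.3, 15.3]{H}.
\item[(L2)] Two Cartan subalgebras of a subalgebra $\mathcal Z$ of $\cG$ are conjugate under a product of automorphisms $\exp(\ad z)$ of $\cG$, with $z\in\mathcal Z$ ad-nilpotent \cite[\S\S16.1, 16.4]{H}.
\item[(L3)] The permutations of the root spaces induced by automorphisms of $\cG$ stabilizing $\cH$ are exactly those given by $\Aut(\Sigma)=\Aut(\Pi)\ltimes W$ \cite[\S\S12.2, 14.2]{H}.
\end{itemize}

\begin{construction}
For an admissible pair $(f,g)$, let $\cG(f,g)$ be $\cG$ with $\cH$ placed in degree $0$ and $\cG_\mu$ in degree $(f(\mu),g(\mu))$. This is a $\BCtwo$-graded Lie algebra, and its enveloped pair is nonzero because $f$ takes an odd value. For $(S,T)\in\SPA(\Pi)$, let $\fP(S,T)$ be the pair enveloped by $\cG(\chi_S,\chi_T)$.
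\end{construction}

By (L3), we have $\cG(f\psi,g\psi)\simgr\cG(f,g)$ for $\psi\in\Aut(\Sigma)$. So Proposition \ref{prop:normal} gives
\begin{equation}\label{eq:mark}
\cG(f,g)\simgr\cG(\chi_S,\chi_T),\quad\text{where $(S,T)$ is the marking of $(f,g)$.}
\end{equation}

\begin{theorem}[Allison and Faulkner]\label{thm:class}
The pairs $\fP(S,T)$ have the following properties.
\begin{itemize}
\item[(i)] Each is a finite dimensional simple SP-graded Kantor pair of type $\Xn$.
\item[(ii)] Up to graded isomorphism, there are no other such pairs of type $\Xn$.
\item[(iii)] $\fP(S,T)\simgr\fP(S',T')$ if and only if some $\varphi\in\Aut(\Pi)$ maps $S$ onto $S'$ and $T$ onto $T'$.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{prop:AFS} gives (i), and it turns (ii) and (iii) into statements about $\BCtwo$-gradings of $\cG$ with nonzero enveloped pair.

(ii): Given such a grading, consider the two derivations that multiply the component of degree $(i,j)$ by $i$ and by $j$. By (L1) and (L2), after applying an automorphism of $\cG$, they are $\ad h$ and $\ad k$ with $h,k\in\cH$. The grading is then that of $\cG(f,g)$, where $f(\mu)=\mu(h)$ and $g(\mu)=\mu(k)$, and $(f,g)$ is admissible. Now apply \eqref{eq:mark}.

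(iii): The ``if'' part follows from (L3). Conversely, let $\eta:\cG(\chi_S,\chi_T)\to\cG(\chi_{S'},\chi_{T'})$ be a graded isomorphism. By (L2), applied to the degree $0$ component of the target, we may assume that $\eta(\cH)=\cH$. By (L3), there are $\varphi\in\Aut(\Pi)$ and $w\in W$ with $\chi_S=\chi_{S'}\varphi w$ and $\chi_T=\chi_{T'}\varphi w$. Applying $\dom$ to each equation gives $\chi_S=\chi_{S'}\varphi$ and $\chi_T=\chi_{T'}\varphi$.
\end{proof}

\begin{remark}\label{rem:class}
The case $T=\emptyset$ is Kantor's classification \cite{K}, in the form given in \cite[Thm.~5.2.4]{AF2}. The use of (L1)--(L3) is the classical way to classify $\bbZ$-gradings, and it is also the method of \cite[Prop.~3.1.2]{AF2}. The choice of a chamber containing $f+g$ appears in \cite[Lemma 1.3.1]{AF2}. In the next section, the choice of the elements $w_{\Pi\sm T}$ and $w_{\Pi\sm S}$ and the appeal to \eqref{eq:end} follow \cite[\S8]{AF2}.
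\end{remark}

\section{Weyl images of simple SP-graded Kantor pairs}\label{sec:Weyl}

\emph{In this section we fix $(S,T)\in\SPA(\Pi)$.}

\subsection{The eight images}
For $u\in W_\Delta$, the pair of coweights $u(\chi_S,\chi_T)$ is admissible. Let $u*(S,T)$ be its marking. It is the only element of $\SPA(\Pi)$ represented in the $W$-orbit of $u(\chi_S,\chi_T)$, so $*$ is the left action defined in \cite[\S8.2]{AF2}. Taking $u=s_1$ and $u=s_2$ in Proposition \ref{prop:normal}, we obtain subsets $\bS$ and $\bT$ of $\Pi$ with
\[\chi_{\bS}=\dom(2\chi_T-\chi_S)\quad\text{and}\quad\chi_{\bT}=\dom(\chi_S-\chi_T).\]

\begin{theorem}[Allison and Faulkner]\label{thm:table}
For every $u\in W_\Delta$ we have ${}^u\fP(S,T)\simgr\fP(u*(S,T))$, and the eight markings are as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
u & u(\chi_S,\chi_T) & u*(S,T) & (-u)*(S,T)\\ \hline
1 & (\chi_S,\ \chi_T) & (S,T) & (\sg_\Pi S,\sg_\Pi T)\\
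s_1 & (2\chi_T-\chi_S,\ \chi_T) & (\bS,T) & (\sg_\Pi\bS,\sg_\Pi T)\\
s_2 & (\chi_S,\ \chi_S-\chi_T) & (S,\bT) & (\sg_\Pi S,\sg_\Pi\bT)\\
s_2s_1 & (2\chi_T-\chi_S,\ \chi_T-\chi_S) & (\bS,\sg_\Pi\bT) & (\sg_\Pi\bS,\bT)
\end{array}
\]
\end{theorem}

\begin{proof}
By definition ${}^u\cG(\chi_S,\chi_T)=\cG(u(\chi_S,\chi_T))$, so the isomorphism comes from \eqref{eq:mark}. For the last two columns, apply $\dom$ to each coweight in the second column and to its negative, using \eqref{eq:minus}.
\end{proof}

\subsection{The reflection and the shift}
It remains to find $\bS$ and $\bT$ on the diagram. One configuration is exceptional:
\begin{equation}\tag{ex}
\parbox{4in}{$\Xn=\An$, $S=\set{\lm,\lm'}$ and $T=\set\mu$, where the three nodes are distinct and $\lm'$ separates $\lm$ from $\mu$ in $\Pi$.}
\end{equation}

\begin{theorem}[Allison and Faulkner]\label{thm:rules}
We have
\begin{align}
\bS&=\sg_{\Pi\sm T}(S\sm T)\cup\set{\lm\in T:\chi_S(w_{\Pi\sm T}\lm)=1},\label{eq:S1}\\
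\bT&=\sg_{\Pi\sm S}(T\sm S)\cup\set{\lm\in S:\chi_T(w_{\Pi\sm S}\lm)=0}.\label{eq:T1}
\end{align}
Explicitly,
\begin{align}
\bS&=\begin{cases}
S&\text{if }m(S\sm T)=0,\\
\sg_{\Pi\sm T}(S\sm T)\cup(T\sm S)&\text{if }m(S\sm T)=1,\\
\sg_{\Pi\sm T}(S\sm T)&\text{if }m(S\sm T)=2,
\end{cases}\label{eq:S2}\\
\bT&=\begin{cases}
S\sm T&\text{if }T\subseteq S,\\
\set{\sg_{\Pi\sm S}\,\mu,\ \lm}&\text{in case {\rm(ex)}},\\
\sg_{\Pi\sm S}(T\sm S)&\text{in all other cases}.
\end{cases}\label{eq:T2}
\end{align}
\end{theorem}

\begin{proof}
\emph{The reflection.} Let $w=w_{\Pi\sm T}$. The coweight $(2\chi_T-\chi_S)w$ has value $\chi_S(\sg_{\Pi\sm T}\kp)\ge0$ at $\kp\in\Pi\sm T$ and value $2-\chi_S(w\lm)\ge0$ at $\lm\in T$. It is therefore $\chi_{\bS}$, which proves \eqref{eq:S1}.

Let $\lm\in T$. We claim that $w\lm$ and $\mu^+$ have the same coefficients at the nodes of $S\sm T$. If $w\lm\ne\mu^+$, Lemma \ref{lem:long}(iii) gives a root $\nu=w\lm+\kp$ with $\kp\in T$. Then $\chi_T(\nu)=2$, so $\chi_S(\nu)=2$ by \eqref{eq:top}. Since $\nu\le\mu^+$ and $m(S)\le2$, the roots $\nu$ and $\mu^+$ have the same coefficients on $S$, and the claim follows. As $w$ does not change the coefficients on $T$, we get
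\[\chi_S(w\lm)=\chi_S(\lm)+m(S\sm T).\]
Substituting this in \eqref{eq:S1} gives \eqref{eq:S2}.

\emph{The shift.} Now let $w=w_{\Pi\sm S}$. The coweight $(\chi_S-\chi_T)w$ has value $\chi_T(\sg_{\Pi\sm S}\kp)\ge0$ at $\kp\in\Pi\sm S$ and value $1-\chi_T(w\lm)$ at $\lm\in S$. The latter is non-negative by \eqref{eq:top}, because $\chi_S(w\lm)=1$. So this coweight is $\chi_{\bT}$, which proves \eqref{eq:T1}.

By Lemma \ref{lem:long}(i), a node $\lm\in S$ lies in $\bT$ exactly when
\[C_\lm:=\comp\big((\Pi\sm S)\cup\set\lm,\lm\big)\]
is disjoint from $T$. If $T\subseteq S$, this means that $\lm\notin T$. In case (ex), it holds for $\lm$ and fails for $\lm'$. This gives the first two lines of \eqref{eq:T2}.

For the third, suppose that $\mu\in T\sm S$ and that $C_\lm\cap T=\emptyset$ for some $\lm\in S$. We must show that (ex) holds. Removing $S\sm\set\lm$ from $\Pi$ separates $\lm$ from $\mu$. Since $m(S)\le2$, this forces $S=\set{\lm,\lm'}$ with $m(\set{\lm'})=1$, and so $\Xn=\An$ by \eqref{eq:end}. Then $C_\lm$ contains an end node of $\Pi$, which is adjacent to $\mu^-$. Hence $\lm\in\comp(\tPi\sm T,\mu^-)$, and Proposition \ref{prop:test} gives $m(T)\le1$. Thus $T=\set\mu$, as required.
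\end{proof}

\begin{remark}
In \cite[Thm.~8.3.2]{AF2}, the condition on $\lm$ in \eqref{eq:S1} is written as $\chi_{S\sm T}(w_{\Pi\sm T}\lm)+\chi_{S\cap T}(\lm)=1$. The condition in \eqref{eq:T1} is written as $\lm\notin T$ and $\supp(w_{\Pi\sm S}\lm)\cap(T\sm S)=\emptyset$. These are equivalent to ours, because $w_X\lm$ is a positive root with the same coefficients as $\lm$ outside $X$.
\end{remark}

\begin{example}[Type $\mathrm{E}_6$]
Let $\Pi$ consist of the chain $\mu_1,\dots,\mu_5$ and a node $\mu_6$ joined to $\mu_3$. Then $\mu^+=\mu_1+2\mu_2+3\mu_3+2\mu_4+\mu_5+2\mu_6$, and $\mu^-$ is adjacent only to $\mu_6$. Take $S=\set{\mu_2}$ and $T=\set{\mu_6}$, which satisfy Proposition \ref{prop:test}(b). Flipping the chain $\Pi\sm T$ gives $\bS=\set{\mu_4}$. Flipping the component $\mu_6,\mu_3,\mu_4,\mu_5$ of $\Pi\sm S$ gives $\bT=\set{\mu_5}$. By Theorems \ref{thm:class} and \ref{thm:table}, the eight Weyl images fall into two graded isomorphism classes, represented by $\fP(\set{\mu_2},\set{\mu_6})$ and $\fP(\set{\mu_2},\set{\mu_5})$. These are the pairs labelled $\mathrm{E}_6(20,5,8)$ and $\mathrm{E}_6(20,5,12)$ in \cite{AF2}.
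\end{example}

\end{document}
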